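# Nearly uniformly most powerful empirical likelihood tests of moment restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitamura (2001) asserted that the empirical likelihood (EL) test of moment restrictions has the best type II error exponent among tests with a given type I error exponent. Kitamura, Santos and Shaikh (2012) showed that this test does not control its type I error. They recovered optimality for a restricted null hypothesis, a restricted class of competing tests and most alternatives. We show that all three restrictions disappear when the likelihood is maximized over the whole null model, including distributions with mass outside the sample. Optimality then holds in finite samples. For bounded estimating functions whose range surrounds the origin, the level $\alpha$ test has, at every alternative, a type II error at most $1+\delta$ times that of any test of level $\alpha/\Delta_n$. With $r$ equations and $p$ nuisance parameters, $\Delta_n=O(n^{(r+1)/2+\max(4,p)})$, and no test can in general achieve $\Delta_n=o(n^{(r-1)/2})$. We obtain a similar result for confidence regions and determine the optimal error exponent at every alternative.

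**Keywords:** Empirical likelihood, estimating equations, exponential tilting, Hoeffding optimality, power envelope.

## 1 Introduction

### 1.1 Problem setup

Let $X_1,\ldots,X_n$ be independent observations from a distribution $Q$ on a measurable space $\mathcal X$. Write $Pf=\int f\,dP$, and let $g(x,\theta)$, $\theta\in\Theta$, be an $r$-dimensional estimating function. We test
$$
H_0:\ Q\in\mathcal P=\bigcup_{\theta\in\Theta}\mathcal P_\theta,\qquad \mathcal P_\theta=\{P: Pg(\cdot,\theta)=0\}. \tag{1}
$$
A test is any measurable function $\psi:\mathcal X^n\to[0,1]$. Its size and type II error are
$$
\operatorname{size}(\psi)=\sup_{P\in\mathcal P}P^n\psi,\qquad \beta(\psi,Q)=Q^n(1-\psi).
$$
A uniformly most powerful test of (1) does not exist in general. This paper answers two questions:

1. Is there a test that controls its type I error exponent over all of $\mathcal P$ and, among all tests that do so, has the largest type II error exponent at every alternative?
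2. How close can one test come, at a fixed sample size, to the best test designed with knowledge of $Q$?

**Example 1** (Instrumental variables). Let $X=(Y,W,Z)$ range over $[-1,1]^{1+p+r}$, let $\Theta\subset\mathbb R^p$ be compact, and let $g=cZ(Y-W^\top\theta)$, where $c>0$ is chosen so that $\|g\|\le1$. Then (1) is the hypothesis of valid overidentifying restrictions (Hansen, 1982). Conditions C1–C3 in the Appendix hold, with no assumption on the strength of the instruments.

**Example 2** (Failure of the ordinary EL test). The following is the type of example found by Kitamura, Santos and Shaikh (2012). Let $g(x)=x$ on $[-1,1]$. For $t\le1/2$, let $P\in\mathcal P$ put mass $t$ at $-1$ and mass $1-t$ at $t/(1-t)$. With probability $(1-t)^n$ all observations are positive, and the ordinary EL ratio statistic is infinite. Letting $t\to0$ shows that the test has size one for every finite critical value.

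**Example 3** (Conditional moment restrictions). Let $X=(Y,Z)$ range over a compact set. The restriction $E\{u(X,\theta)\mid Z\}=0$, with $u$ continuous, is equivalent to countably many equations $g_j=u(X,\theta)h_j(Z)$, where $\{h_j\}$ is dense among the continuous functions. Theorem 4 covers this case.

### 1.2 Literature review

Hoeffding (1965) proved that, for multinomial data, the likelihood ratio test has the best type II error exponent at all alternatives simultaneously. For a simple null hypothesis on a continuous space, Tusnády (1977) used refining partitions. Zeitouni and Gutman (1991) introduced a weaker notion of optimality, in which rejection regions are enlarged in the Lévy metric before their errors are compared. Related results are in Yang and Chen (2019) and Zhu, Chen, Chen and Yang (2021).

The EL test of (1) is due to Owen (1988, 2001) and Qin and Lawless (1994). Kitamura (2001) stated its optimality in the sense of Zeitouni and Gutman, and Canay (2010) treated moment inequalities. The closest work to ours is Kitamura, Santos and Shaikh (2012). They showed that the original statement needs further assumptions, and proved a version for compact $\mathcal X$ and $\Theta$ and continuous $g$. That version removes part of $\mathcal P$, requires competing tests to remain valid after enlargement, and covers most but not all alternatives. It leaves Question 1 open. Canay and Otsu (2012) studied exponents at a fixed level. All of these optimality results are asymptotic.

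The statistic that we use is not new. For a mean it appears in Wang and Zhao (2003), and it is the $\mathrm{KL}_{\inf}$ statistic of Honda and Takemura (2010). Agrawal, Koolen and Juneja (2021) bounded its null tail by a mixture argument that goes back to Cover (1991). For a one-sided scalar mean, Ming, Ramdas, Shen, Wang and Waudby-Smith (2026) and Zhu and Duchi (2026) proved that its reciprocal likelihood ratio is a valid $p$-value. The latter paper also gives asymptotic power results at a fixed level. We know of no finite-sample comparison of this test with all other tests of (1).

### 1.3 Our contributions

We answer Question 2 in Theorems 1 and 2 and Question 1 in Theorems 3 and 4. The main features of the results are as follows.

1. Theorem 1 holds for every $n$, every level and every distribution $Q$. It compares type II errors by their ratio, so it is informative when they are exponentially small.
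2. The competing test is arbitrary. It may be randomized, and it may depend on $Q$.
3. The loss in level is polynomial in $n$. For $p\le4$, the exponents in our upper and lower bounds differ by 5 for every $r$, so the leading term $r/2$ is exact.
4. The optimal error exponent is attained over the full null model, at every alternative, with no enlargement of rejection regions.

The proof tilts $Q$ exponentially and converts the tilted law into an exact member of $\mathcal P$ by means of the EL weights. Tilting is classical for simple hypotheses (Bahadur and Rao, 1960; Hoeffding, 1965), and related projections onto convex sets appear in Csiszár (1984) and Larsson, Ramdas and Ruf (2025). Our contribution is a construction whose bounds are uniform in $Q$.

Section 2 gives the finite-sample results, Section 3 treats error exponents, and Section 4 discusses limitations. The proofs are in the Supplementary Material.

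## 2 Empirical likelihood and its finite-sample optimality

Define
$$
\Lambda_\theta=\{\lambda\in\mathbb R^r: 1+\lambda^\top g(x,\theta)\ge0\ \text{for all }x\in\mathcal X\},
$$
$$
\ell_n(\theta)=\sup_{\lambda\in\Lambda_\theta}\sum_{i=1}^n\log\{1+\lambda^\top g(X_i,\theta)\},\qquad T_n=\inf_{\theta\in\Theta}\ell_n(\theta). \tag{2}
$$
The ordinary EL statistic imposes the constraint on $\lambda$ only at the observed points. The stronger constraint in (2) corresponds to allowing the null distribution to put mass anywhere in $\mathcal X$; see (13). The two statistics agree whenever the ordinary Lagrange multiplier lies in $\Lambda_\theta$. On the sample in Example 2, $\ell_n=-n\log(1-t)$ is finite.

Let $K_n$ be any number such that
$$
P^n\exp\{\ell_n(\theta)\}\le K_n\quad\text{for all }\theta\in\Theta\text{ and }P\in\mathcal P_\theta .
$$
By Lemma 1 we may take $K_n=\min\{\binom{n+r}{r},\,C_0n^{r/2}\}$, where $C_0$ depends only on $r$ and the constant $B$ in Condition C2. The level $\alpha$ test is
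$$
\varphi_n=I\{T_n\ge\log(K_n/\alpha)\}. \tag{3}
$$
Below, $N(\cdot)$ is the covering number in Condition C3.

**Theorem 1.** *Assume Conditions C1–C3, and let $n\ge1$ and $\alpha\in(0,1)$.*

*(a) The test $\varphi_n$ has size at most $\alpha$.*

*(b) For $\delta,\varepsilon>0$, put*
$$
\Delta_n=45\sqrt n\,K_n\,e^{n\varepsilon}\max\{(n+1)^4(1+B)^4,\ N(\varepsilon/B)/\delta\}.
$$
*If $\operatorname{size}(\psi)\le\alpha/\Delta_n$, then for every distribution $Q$,*
$$
Q^n\{\psi(1-\varphi_n)\}\le\delta\,\beta(\psi,Q),\qquad\text{and hence}\qquad \beta(\varphi_n,Q)\le(1+\delta)\,\beta(\psi,Q).
$$
*When $\Theta$ is a single point, we may take $\varepsilon=0$ and $N=1$.*

Three comments are in order. First, suppose that $\Theta\subset\mathbb R^p$ is bounded and that $g$ is Lipschitz in $\theta$ uniformly in $x$. Taking $\varepsilon=1/n$ and $\delta$ fixed gives
$$
\Delta_n=O\big(n^{(r+1)/2+\max(4,p)}\big).
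$$
Second, in this case, if $\log(1/\alpha_n)/\log n\to\infty$, the EL test of level $\alpha_n^{1-o(1)}$ matches the power envelope at level $\alpha_n$ uniformly over all alternatives. Moderate and large deviations are thus covered together. Third, the ordinary EL statistic is at least $T_n$, so it also satisfies (b) with the same critical value. Only (a) fails for it.

Inverting the test gives the confidence region $\mathcal C_n=\{\theta:\ell_n(\theta)<\log(K_n/\alpha)\}$.

**Corollary 1.** *Assume Conditions C1 and C2, and compute $\Delta_n$ with $\varepsilon=0$ and $N=1$. The region $\mathcal C_n$ covers $\theta$ with probability at least $1-\alpha$ under every $P\in\mathcal P_\theta$. If a region $\mathcal C'$ has this property with $\alpha/\Delta_n$ in place of $\alpha$, then*
$$
Q^n(\theta\in\mathcal C_n)\le(1+\delta)\,Q^n(\theta\in\mathcal C')\quad\text{for all }\theta\text{ and }Q.
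$$

For jointly measurable regions, integration over $\theta$ gives the same inequality for expected volumes (Pratt, 1961). The corollary needs neither identification nor continuity in $\theta$.

The next result shows that a polynomial loss in level is unavoidable for any test.

**Theorem 2.** *Let $r\ge2$, $\mathcal X=\{0,\ldots,r\}$ and $g_j(x)=I(x=j)-1/(r+1)$ for $j=1,\ldots,r$. There is an $\eta>0$ with the following property. For each $\delta>0$ there is a constant $C$ such that, for all large $n$ and every test $\varphi$ of size at most $\alpha_n=e^{-n\eta}$, some distribution $Q$ and some test $\psi$ satisfy*
$$
\operatorname{size}(\psi)\le C\alpha_nn^{-(r-1)/2}\qquad\text{and}\qquad\beta(\varphi,Q)>(1+\delta)\,\beta(\psi,Q).
$$

This model satisfies Conditions C1–C3, with $\Theta$ a single point.

## 3 Error exponents

Let $D(\cdot\|\cdot)$ denote the Kullback–Leibler divergence. For $\eta>0$, define
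$$
\mathcal E(\eta,Q)=\inf\{D(R\|Q): D(R\|P)<\eta\text{ for some }P\in\mathcal P\},
$$
with $\inf\emptyset=\infty$. We say that a sequence of tests $\psi_n$ *has type I exponent $\eta$* if $\limsup_n n^{-1}\log P^n\psi_n\le-\eta$ for each $P\in\mathcal P$. Uniformity in $P$ is not required of competing tests.

**Theorem 3.** *Let $\eta>0$.*

*(a) For any family $\mathcal P$, every sequence $\psi_n$ with type I exponent $\eta$ satisfies*
$$
\limsup_n\{-n^{-1}\log\beta(\psi_n,Q)\}\le\mathcal E(\eta,Q)\quad\text{for all }Q.
$$

*(b) Under Conditions C1–C3, there are critical values $L_n=n\eta+o(n)$, not depending on $Q$, such that $\varphi_n=I(T_n\ge L_n)$ has size at most $e^{-n\eta+o(n)}$ and*
$$
\lim_n\{-n^{-1}\log\beta(\varphi_n,Q)\}=\mathcal E(\eta,Q)\quad\text{for all }Q.
$$

Part (a) is the standard change-of-measure bound. Part (b) shows that one test attains it everywhere, including at the discontinuities of $\mathcal E(\cdot,Q)$. This answers Question 1.

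We next assume only compactness and continuity, and allow countably many equations. Let $T_n$ be computed from the first $r_n$ equations. We take $r_n=r$ if there are $r<\infty$ equations, and otherwise let $r_n\to\infty$ with $r_n=o(n)$.

**Theorem 4.** *Assume Condition C4. For $\eta>0$, the test $\varphi_n=I\{T_n\ge n\eta+\log\binom{n+r_n}{r_n}\}$ has size at most $e^{-n\eta}$. For every $Q$ and every $\eta'>\eta$,*
$$
\liminf_n\{-n^{-1}\log\beta(\varphi_n,Q)\}\ge\mathcal E(\eta',Q).
$$

By Theorem 3(a), this test does at least as well, at every alternative, as any sequence with a type I exponent larger than $\eta$. Since $\mathcal E(\cdot,Q)$ is monotone, it attains $\mathcal E(\eta,Q)$ for all but countably many $\eta$, for each $Q$. Theorem 4 applies to every weakly closed null family on a compact metric space: take $\Theta=\mathcal P$ and $g_j(x,P)=h_j(x)-Ph_j$, with $\{h_j\}$ dense in $C(\mathcal X)$.

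## 4 Discussion

The failure of EL in Example 2 comes from restricting null distributions to the observed points. Once this restriction is lifted, the likelihood ratio test is nearly uniformly most powerful at each sample size.

Several problems remain. First, we have not determined the exact exponent of $\Delta_n$ or its dependence on $p$, and our constants are conservative. Second, the test uses the range of $g$. Some such restriction is necessary, because a test of a mean that is unbounded in both directions has no power (Bahadur and Savage, 1956). Estimating functions bounded on one side only are not covered. Third, we do not know whether the exceptional values of $\eta$ in Theorem 4 can be removed for finitely many equations without Condition C2.

## Appendix: Regularity conditions

- **C1.** For each $\theta$, the function $g(\cdot,\theta)$ is measurable and $\|g(x,\theta)\|\le1$ for all $x$.
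- **C2.** There is a $B\ge1$ such that, for each $\theta$, the convex hull of $\{g(x,\theta):x\in\mathcal X\}$ contains the closed ball of radius $1/B$ about the origin.
- **C3.** For each $\varepsilon>0$, there are finitely many points $\theta_1,\ldots,\theta_{N(\varepsilon)}\in\Theta$ such that $\min_j\sup_x\|g(x,\theta)-g(x,\theta_j)\|\le\varepsilon$ for all $\theta\in\Theta$.
- **C4.** The sets $\mathcal X$ and $\Theta$ are compact metric spaces, and $g_1,g_2,\ldots$ are finitely or countably many continuous real functions on $\mathcal X\times\Theta$. The family $\mathcal P$ consists of the Borel distributions that satisfy all the equations at some common $\theta$.

These conditions concern the function $g$ only, and place no restriction on the distribution of the data. Under C1 and C2, the set $\Lambda_\theta$ is compact and convex, contains the unit ball, and lies in the ball of radius $B$. Condition C4 is used only in Theorem 4.

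---

# Supplementary Material

## S1 Some preliminary results

When $\theta$ is fixed, we write $g=g(\cdot,\theta)$ and $\Lambda=\Lambda_\theta$. We also put
$$
\Pi_\lambda=\prod_{i=1}^n\{1+\lambda^\top g(X_i)\},\qquad \kappa=\frac n{n+1},\qquad M=\log\{(n+1)(1+B)\}.
$$
Under C1 and C2, every $\lambda\in\kappa\Lambda$ satisfies $1/(n+1)\le1+\lambda^\top g\le1+B$. Thus $\log(1+\lambda^\top g)$ takes values in an interval of length $M$.

### S1.1 The statistic under the null hypothesis

Part (a) of the first lemma is the portfolio argument of Cover (1991) and Blum and Kalai (1999). Part (b) extends the order known for a simplex (Cover and Ordentlich, 1996) to a general $\Lambda$.

**Lemma 1.** *Let $P\in\mathcal P_\theta$.*

*(a) If $g$ is bounded, then $P^ne^{\ell_n(\theta)}\le\binom{n+r}r$.*

*(b) Under C1 and C2, $P^ne^{\ell_n(\theta)}\le C_0n^{r/2}$, where $C_0=C_0(r,B)$.*

*Proof.* (a) Let $V$ be the linear span of the support of $g$ under $P$, and let $s=\dim V$. The case $s=0$ is trivial. Let $\Lambda'$ be the set of $\lambda\in V$ with $1+\lambda^\top g\ge0$ almost surely. It is closed and convex, and it contains a neighborhood of $0$ in $V$ as well as the projection of $\Lambda$ onto $V$. It contains no ray, because for nonzero $u\in V$ the variable $u^\top g$ has mean zero and is not almost surely zero. Hence $\Lambda'$ is compact.

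Let $\hat\lambda$ maximize $\Pi_\lambda$ over $\Lambda'$, so that $e^{\ell_n(\theta)}\le\Pi_{\hat\lambda}$ almost surely. Draw $\mu$ uniformly from $\Lambda'$, and let $t$ be the least number in $[0,1]$ with $\mu\in(1-t)\hat\lambda+t\Lambda'$. Then $\Pr(t\le u)=u^s$ and $\Pi_\mu\ge(1-t)^n\Pi_{\hat\lambda}$. Averaging over $\mu$ gives $E_\mu\Pi_\mu\ge\Pi_{\hat\lambda}/\binom{n+s}s$. Since $P^n\Pi_\mu=1$ for each $\mu$, (a) follows.

(b) We use a self-concordant barrier for $\Lambda$ (Nesterov and Nemirovskii, 1994, Chapter 2). This is a $C^3$ function $b$ on the interior of $\Lambda$, with positive definite Hessian, that has the following properties at each interior point $\lambda$:

- if $v^\top\nabla^2b(\lambda)v\le1$, then $\lambda+v\in\Lambda$;
- if $v^\top\nabla^2b(\lambda)v\le1/4$, then $\nabla^2b(\lambda)/4\preceq\nabla^2b(\lambda+v)\preceq4\nabla^2b(\lambda)$;
- $\nabla b(\lambda)^\top(\mu-\lambda)\le\nu$ for all $\mu\in\Lambda$, where $\nu$ depends only on $r$.

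Put $f(\lambda)=P\{(1+\lambda^\top g)\log(1+\lambda^\top g)\}$ and $F=nf+b$. Then
$$
\nabla f=P\{g\log(1+\lambda^\top g)\},\qquad \nabla^2f=P\{gg^\top/(1+\lambda^\top g)\}.
$$
Write $\|v\|_\lambda^2=v^\top\nabla^2F(\lambda)v$ and $E(\lambda,t)=\{\mu:\|\mu-\lambda\|_\lambda\le t\}$. If $\|v\|_\lambda\le1$, then $\lambda\pm v\in\Lambda$, and so
$$
|v^\top g(x)|\le1+\lambda^\top g(x)\quad\text{for all }x. \tag{4}
$$
By (4) and the second property of $b$,
$$
\nabla^2F(\lambda)/4\preceq\nabla^2F(\mu)\preceq4\nabla^2F(\lambda)\quad\text{for }\mu\in E(\lambda,1/2). \tag{5}
$$

*Step 1: a covering.* Let $t=r^{-1/2}$. Choose a maximal family of disjoint ellipsoids $E(\lambda_j,t/6)$, $j=1,\ldots,m$, with centers in $\kappa\Lambda$. It is finite because $\nabla^2F$ is bounded on $\kappa\Lambda$. For $\lambda\in\kappa\Lambda$, the ellipsoid $E(\lambda,t/6)$ meets some $E(\lambda_j,t/6)$. Two applications of (5) give $\|\lambda-\lambda_j\|_{\lambda_j}\le4t/6+t/6$. Hence the sets $E(\lambda_j,t)$ cover $\kappa\Lambda$.

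*Step 2: the contribution of one ellipsoid.* The set $E(\lambda_j,t)-\lambda_j$ lies in a parallelepiped whose $2^r$ vertices $v$ satisfy $\|v\|_{\lambda_j}=1$. Put $u_v=v^\top g/(1+\lambda_j^\top g)$. Since $1+y\le e^y$, and a linear function is maximized at a vertex,
$$
\sup_{\lambda\in E(\lambda_j,t)}\Pi_\lambda\le\sum_v\Pi_{\lambda_j}\exp\Big\{\sum_iu_v(X_i)\Big\}.
$$
By (4), $|u_v|\le1$, so $e^{u_v}\le1+u_v+u_v^2$. Each term on the right therefore has expectation at most $\{1+v^\top\nabla^2f(\lambda_j)v\}^n\le(1+1/n)^n\le e$. Also $\Pi_\lambda\le\kappa^{-n}\Pi_{\kappa\lambda}\le e\,\Pi_{\kappa\lambda}$ for $\lambda\in\Lambda$. It follows that $P^ne^{\ell_n(\theta)}\le e^22^rm$.

*Step 3: the number of ellipsoids.* Let $C$ denote constants that depend only on $r$ and $B$. Each $E(\lambda_j,t/6)$ lies in $(\lambda_j+\Lambda)/2\subset\kappa'\Lambda$, where $\kappa'=1-1/(2n+2)$. By (5), the integral of $(\det\nabla^2F)^{1/2}$ over each of them is at least $1/C$. Hence
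$$
m\le C\int_{\kappa'\Lambda}(\det\nabla^2F)^{1/2}\,d\lambda .
$$
Consider the shells $H_i=(1-2^{-i-1})\Lambda\setminus(1-2^{-i})\Lambda$, $i\ge0$. Only those with $2^i<2n+2$ meet $\kappa'\Lambda$, and $\operatorname{vol}(H_i)\le C2^{-i}$.

For $\lambda\in H_i$, the ball of radius $2^{-i-1}$ about $\lambda$ lies in $\Lambda$, so $\|\nabla b\|\le\nu2^{i+1}\le Cn$. Moreover $2^{-i-1}\le1+\lambda^\top g\le1+B$, so $\|\nabla f\|\le C(i+1)$. Since $\nabla F$ is injective,
$$
\int_{H_i}\det\nabla^2F\,d\lambda=\operatorname{vol}\{\nabla F(H_i)\}\le C\{n(i+1)\}^r .
$$
The Cauchy–Schwarz inequality now gives $m\le C\sum_i2^{-i/2}\{n(i+1)\}^{r/2}\le Cn^{r/2}$. ∎

### S1.2 Two auxiliary lemmas

**Lemma 2.** *Under C1 and C2, if $\sup_x\|g(x,\theta)-g(x,\theta')\|\le\varepsilon/B$, then $\ell_n(\theta')\le\ell_n(\theta)+n\varepsilon$.*

*Proof.* For $\lambda\in\Lambda_{\theta'}$ we have $\|\lambda\|\le B$, so for every $x$,
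$$
0\le1+\lambda^\top g(x,\theta')\le(1+\varepsilon)\{1+(1+\varepsilon)^{-1}\lambda^\top g(x,\theta)\}.
$$
Thus $\lambda/(1+\varepsilon)\in\Lambda_\theta$. Take logarithms and sum over the sample. ∎

Under C3, Lemma 2 shows that the infimum defining $T_n$ may be taken over a countable set. Hence $T_n$ is measurable.

We use the Berry–Esseen inequality in the following form (Korolev and Shevtsova, 2012). The distribution function of a standardized sum of $n$ independent copies of $Y$, with variance $\sigma^2>0$, differs from $\Phi$ by at most $E|Y-EY|^3/(2\sigma^3\sqrt n)$.

**Lemma 3.** *Let $S$ be a sum of $n$ independent copies of a variable with values in an interval of length $M$. Then $\Pr(|S-ES|\le2M)\ge1/(3\sqrt n)$.*

*Proof.* Let $\tau^2=\operatorname{Var}(S)\le nM^2/4$. If $\tau\le\sqrt2M$, Chebyshev's inequality gives the lower bound $1/2$. Otherwise $x=2M/\tau<\sqrt2$, and concavity gives $2\Phi(x)-1\ge0.59x$. The Berry–Esseen error is at most $M/(2\tau)$ at each endpoint. The probability is therefore at least $0.18M/\tau\ge0.36/\sqrt n$. ∎

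### S1.3 A least favorable null distribution

The next two lemmas contain the main argument. We assume C1 and C2, fix $\theta$ and a real number $L$, and put $A=\{\ell_n(\theta)\le L\}$.

**Lemma 4.** *Suppose that $Q^n(A)>0$. There are $\rho\ge0$, $\lambda\in\kappa\Lambda$ and $P\in\mathcal P_\theta$ such that, with*
$$
Y=\log(1+\lambda^\top g),\qquad Z=Qe^{-\rho Y},\qquad dR=Z^{-1}e^{-\rho Y}dQ,
$$
*the following hold:*

*(i) $nRY\le L+2M$, with equality if $\rho>0$;*

*(ii) $Q^n(A)\le\exp\{-nD(R\|Q)\}$;*

*(iii) $dR\le(1+2/n)\,e^Y\,dP$.*

*Proof. Step 1: the choice of tilt.* Put $\zeta=(L+2M)/n$ and $Y_\lambda=\log(1+\lambda^\top g)$. On $[0,\infty)\times\kappa\Lambda$, define the smooth function
$$
J(\rho,\lambda)=-\log Qe^{-\rho Y_\lambda}-\rho\zeta .
$$
On $A$ we have $\sum_iY_\lambda(X_i)\le L$. Markov's inequality therefore gives
$$
Q^n(A)\le\exp\{-nJ(\rho,\lambda)-2M\rho\}. \tag{6}
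$$
Since $Q^n(A)>0$, the set $\{J\ge0\}$ is compact. It contains all points $(0,\lambda)$, so $J$ attains its maximum.

Suppose that the maximum is positive, and let $(\rho,\lambda)$ attain it. Then $\rho>0$, and
$$
\partial_\rho J=RY-\zeta=0,\qquad \nabla_\lambda J=\rho v,\qquad\text{where } v=R\{g/(1+\lambda^\top g)\}.
$$
The first equation gives (i) and $J(\rho,\lambda)=D(R\|Q)$. Then (6) gives (ii). Optimality in $\lambda$ gives
$$
(\mu-\lambda)^\top v\le0\quad\text{for all }\mu\in\kappa\Lambda. \tag{7}
$$

Suppose instead that the maximum is zero. Then $\partial_\rho J(0,\mu)=QY_\mu-\zeta\le0$ for every $\mu\in\kappa\Lambda$. Take $\rho=0$, so that $R=Q$, and let $\lambda$ maximize $QY_\lambda$ over $\kappa\Lambda$. Statements (i), (ii) and (7) hold again.

*Step 2: the null distribution.* Put $s=\lambda^\top v$. Taking $\mu=0$ in (7) gives $s\ge0$. Also $Re^{-Y}=1-s$, so $s<1$. By (7), every $\mu\in\Lambda$ satisfies
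$$
\mu^\top v\le s/\kappa\le s+1/n .
$$
By the bipolar theorem, the closed convex hull of $g(\mathcal X)$ equals $\{u:1+\mu^\top u\ge0\text{ for all }\mu\in\Lambda\}$. It therefore contains $-v/(s+1/n)$. Since the origin is an interior point, $-v/(s+2/n)$ lies in the convex hull itself. Hence there is a finitely supported distribution $H$ with $Hg=-v/(s+2/n)$. Define
$$
dP=(1+2/n)^{-1}\{e^{-Y}dR+(s+2/n)\,dH\}.
$$
Then $P$ has total mass one, $Pg=0$, and (iii) holds. ∎

**Lemma 5.** *Let $\psi$ be a test with $P^n\psi\le a$ for all $P\in\mathcal P_\theta$, and put $h=3e^2\sqrt n\,e^La$. If $e^{4M}h\le1/2$, then for every $Q$,*
$$
Q^n(\psi I_A)\le2h\,\beta(\psi,Q).
$$

*Proof.* We may assume that $Q^n(A)>0$ and use Lemma 4. Let $S=\sum_iY(X_i)$. Then
$$
dQ^n=Z^ne^{\rho S}dR^n,\qquad dR^n\le e^{2+S}dP^n. \tag{8}
$$
Put $c=Z^ne^{\rho L}$. Since $S\le L$ on $A$, (8) gives
$$
Q^n(\psi I_A)\le c\,R^n(\psi I_A)\le c\,e^{2+L}a=\frac{ch}{3\sqrt n}. \tag{9}
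$$
Let $W=\{|S-nRY|\le2M\}$. By Lemma 4(i), on $W$ we have both $S\le L+4M$ and $\rho S\ge\rho L$. Lemma 3 and (8) now give
$$
\beta(\psi,Q)\ge c\{R^n(W)-R^n(\psi I_W)\}\ge c\Big(\frac1{3\sqrt n}-e^{2+L+4M}a\Big)=\frac{c(1-e^{4M}h)}{3\sqrt n}\ge\frac c{6\sqrt n}. \tag{10}
$$
Comparing (9) with (10) proves the lemma. ∎

## S2 Proofs of Theorem 1 and Corollary 1

Let $L=\log(K_n/\alpha)$. If $P\in\mathcal P_\theta$, then $T_n\le\ell_n(\theta)$, and Markov's inequality gives $P^n\varphi_n\le K_ne^{-L}=\alpha$. This proves (a).

For (b), take the $N=N(\varepsilon/B)$ points $\theta_j$ of Condition C3. By Lemma 2,
$$
\{T_n<L\}\subset\bigcup_{j=1}^NA_j,\qquad A_j=\{\ell_n(\theta_j)\le L+n\varepsilon\}. \tag{11}
$$
Apply Lemma 5 at each $\theta_j$, with $L+n\varepsilon$ in place of $L$ and with $a=\alpha/\Delta_n$. Then
$$
h=\frac{3e^2\sqrt n\,K_ne^{n\varepsilon}}{\Delta_n}=\frac{3e^2}{45\max(e^{4M},N/\delta)} .
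$$
Since $6e^2<45$, we have $e^{4M}h\le1/2$ and $2hN\le\delta$. Therefore
$$
Q^n\{\psi(1-\varphi_n)\}\le\sum_jQ^n(\psi I_{A_j})\le\delta\,\beta(\psi,Q).
$$
The second inequality in (b) follows from $1-\varphi_n\le(1-\psi)+\psi(1-\varphi_n)$. If $\Theta$ is a single point, (11) holds with $\varepsilon=0$ and $N=1$.

For Corollary 1, apply the theorem to the parameter set $\{\theta\}$, with $\psi=I(\theta\notin\mathcal C')$. ∎

## S3 Proof of Theorem 2

The argument uses Hoeffding's (1965) method of counting empirical distributions, or types. Here $\mathcal P=\{P_0\}$, where $P_0$ is uniform on $k=r+1$ points. The positive constants $c$ and $C$ depend only on $r$, and $n$ is large.

*Step 1: types on a sphere.* Parametrize a distribution $\sigma$ by $s=\sigma_1$ and $u=(\sigma_2,\ldots,\sigma_r)$. Let $\sigma^*=k^{-1}(1/2,3/2,1,\ldots,1)$ and $\eta=D(\sigma^*\|P_0)$. At $\sigma^*$ we have $\partial_sD(\sigma\|P_0)=\log3$. Hence, near $\sigma^*$, the equation $D(\sigma\|P_0)=t$ has a smooth solution $s(u,t)$.

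Fix a small closed cube $U$ centered at the $u$-coordinate of $\sigma^*$. Put
$$
L=n\eta+\tfrac12(r-2)\log n-w_0,
$$
where $w_0$ is a constant chosen below. For each $u\in U\cap n^{-1}\mathbb Z^{r-1}$, round $s(u,L/n)$ to a multiple of $1/n$ to obtain a type $\sigma(u)$. There are $m\ge cn^{r-1}$ such types. Their entries are at least $c$, they satisfy $\sigma_1\ge2\sigma_0$, and
$$
|nD(\sigma(u)\|P_0)-L|\le C,\qquad \|\sigma(u)-\sigma(u')\|\le C(\|u-u'\|+1/n).
$$
By Stirling's formula, for each such type $\sigma$ and any distribution $R$,
$$
R^n(\text{the sample has type }\sigma)\ge cn^{-r/2}e^{-nD(\sigma\|R)}. \tag{12}
$$

*Step 2: a region where $\varphi$ accepts.* By (12), each of these types has $P_0^n$-probability at least $ce^{w_0}\alpha_nn^{-(r-1)}$. Let $\bar\varphi(\sigma)$ be the average of $\varphi$ over samples of type $\sigma$. For a large enough constant $w_0$, the size bound gives $\sum_u\bar\varphi(\sigma(u))\le m/2$.

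Divide $U$ into at most $Cn^{(r-1)/2}$ cubes of side at most $n^{-1/2}$. In one of them,
$$
\sum_u\{1-\bar\varphi(\sigma(u))\}\ge cn^{(r-1)/2}.
$$
Let $R$ be one of the types in that cube. Define
$$
Y=\log(dR/dP_0),\qquad Z=Re^Y,\qquad dQ=Z^{-1}e^YdR,\qquad S=\sum_iY(X_i).
$$
For each type $\sigma$ in the cube, $nD(\sigma\|R)\le C$. On samples of that type, $S=nD(\sigma\|P_0)-nD(\sigma\|R)\ge L-C$. Thus (12) gives
$$
\beta(\varphi,Q)=Z^{-n}R^n\{e^S(1-\varphi)\}\ge cZ^{-n}e^Ln^{-1/2}.
$$

*Step 3: the competing test.* Under $R$, the variable $Y$ is bounded by $C$ and has variance at least $c$. By the Berry–Esseen inequality, $S$ falls in any interval of length one with $R^n$-probability at most $Cn^{-1/2}$. Let $\psi=I(S>L-w)$. Summing over unit intervals gives
$$
\beta(\psi,Q)=Z^{-n}R^n\{e^SI(S\le L-w)\}\le CZ^{-n}e^{L-w}n^{-1/2},
$$
$$
P_0^n\psi=R^n\{e^{-S}I(S>L-w)\}\le Ce^{w-L}n^{-1/2}=Ce^{w+w_0}\alpha_nn^{-(r-1)/2}.
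$$
Choosing $w$ large in terms of $\delta$ and $r$ completes the proof. ∎

## S4 Proof of Theorem 3

*Part (a).* Take $R$ and $P\in\mathcal P$ with $D(R\|P)<\eta$ and $D(R\|Q)<\infty$. Let $0<t<\eta-D(R\|P)$. Let $G_n$ be the event that
$$
\sum_i\log\frac{dR}{dP}(X_i)\le n\{D(R\|P)+t\}\quad\text{and}\quad\sum_i\log\frac{dR}{dQ}(X_i)\le n\{D(R\|Q)+t\}.
$$
By the law of large numbers, $R^n(G_n)\to1$. Also $R^n(\psi_nI_{G_n})\le e^{n\{D(R\|P)+t\}}P^n\psi_n\to0$. Hence
$$
\beta(\psi_n,Q)\ge e^{-n\{D(R\|Q)+t\}}R^n\{(1-\psi_n)I_{G_n}\}=e^{-n\{D(R\|Q)+t\}}\{1-o(1)\}.
$$
Let $t\to0$ and take the infimum over $R$.

*Part (b).* By C3, we can choose $\varepsilon_n\to0$ so slowly that $N_n=N(\varepsilon_n/B)$ satisfies $\log N_n=o(n)$. Put
$$
L_n=n\eta-n\varepsilon_n-2M-3 .
$$
By Lemma 1, the size is at most $\binom{n+r}re^{-L_n}=e^{-n\eta+o(n)}$.

Use (11) with $L_n$ and $\varepsilon_n$. If $Q^n(A_j)>0$, Lemma 4 gives $R$ and $P\in\mathcal P$ such that
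$$
D(R\|P)\le RY+\frac2n\le\frac{L_n+n\varepsilon_n+2M+2}n<\eta .
$$
Thus $D(R\|Q)\ge\mathcal E(\eta,Q)$, and Lemma 4(ii) gives $Q^n(A_j)\le e^{-n\mathcal E(\eta,Q)}$. Summing over $j$,
$$
\beta(\varphi_n,Q)\le N_ne^{-n\mathcal E(\eta,Q)} .
$$
Together with part (a), this proves the stated limit. ∎

## S5 Proof of Theorem 4

The size bound follows from Lemma 1(a) and Markov's inequality, since the first $r_n$ functions $g_j$ are bounded.

*Step 1: the primal form of the statistic.* Let $\hat P_n$ be the empirical distribution. For a fixed $\theta$ and finitely many equations, we show that
$$
\ell_n(\theta)=n\inf_{P\in\mathcal P_\theta}D(\hat P_n\|P). \tag{13}
$$
This is the duality of Honda and Takemura (2010), written for general $g$. Recall that $D(R\|P)=\sup_{f\in C(\mathcal X)}(Rf+1-Pe^f)$. Taking $f=\log(t+1+\lambda^\top g)$ with $\lambda\in\Lambda$ and letting $t\downarrow0$ shows that the left side of (13) is at most the right side.

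For the converse, the set of all distributions on $\mathcal X$ is weakly compact and convex. Sion's (1958) minimax theorem gives
$$
\inf_{P\in\mathcal P_\theta}D(\hat P_n\|P)=\inf_P\sup_{f,\lambda}\{\hat P_nf+1-P(e^f-\lambda^\top g)\}=\sup_{f,\lambda}\{\hat P_nf+1-c(f,\lambda)\},
$$
where $c=c(f,\lambda)=\max_x\{e^{f(x)}-\lambda^\top g(x)\}$. If $c\le0$, then $\lambda^\top g>0$ everywhere, and $\ell_n(\theta)=\infty$. If $c>0$, then $e^f\le c(1+\lambda^\top g/c)$, so $\lambda/c\in\Lambda$ and
$$
\hat P_nf+1-c\le\ell_n(\theta)/n+\log c+1-c\le\ell_n(\theta)/n .
$$
This proves (13).

*Step 2: the type II error.* Let $\mathcal P^{(m)}$ be the null family defined by the first $m$ equations, and put $d_m(R)=\inf_{P\in\mathcal P^{(m)}}D(R\|P)$. By C4, the sets $\mathcal P^{(m)}$ are weakly compact and decrease to $\mathcal P$. Since $D$ is jointly lower semicontinuous, $d_m$ is lower semicontinuous, and its infimum is attained when finite. By (13), $T_n=n\,d_{r_n}(\hat P_n)$, which also shows that $T_n$ is measurable.

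Fix $\gamma\in(\eta,\eta')$ and $m$. Since $\log\binom{n+r_n}{r_n}=o(n)$, acceptance implies $d_m(\hat P_n)\le\gamma$ for all large $n$. The set $\{d_m\le\gamma\}$ is weakly closed. Sanov's upper bound for closed sets (Dembo and Zeitouni, 1998, Theorem 6.2.10) therefore gives
$$
\liminf_n\{-n^{-1}\log\beta(\varphi_n,Q)\}\ge e_m:=\inf\{D(R\|Q):d_m(R)\le\gamma\}.
$$
It remains to show that $e_*=\sup_me_m\ge\mathcal E(\eta',Q)$, and we may assume $e_*<\infty$. Choose $R_m$ and $P_m\in\mathcal P^{(m)}$ with $D(R_m\|Q)\le e_*$ and $D(R_m\|P_m)\le\gamma$. By compactness and lower semicontinuity, a limit point $(R,P)$ satisfies $P\in\mathcal P$, $D(R\|P)\le\gamma<\eta'$ and $D(R\|Q)\le e_*$. With finitely many equations, take $m=r$ directly. In either case $\mathcal E(\eta',Q)\le e_*$. ∎
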